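\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[Log del Pezzo surfaces with large volumes revisited]{A short proof of the classification of log del Pezzo surfaces with large volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J26; Secondary 14J45}
\keywords{del Pezzo surface, rational surface, infinitely near point.}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\ty}[1]{\langle\mathrm{#1}\rangle}
\newcommand{\ul}{\underline}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
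\newtheorem*{nott}{Notation and terminology}

\begin{document}

\begin{abstract}
We give a short elementary proof, valid in every characteristic, of Fujita's classification of the log del Pezzo surfaces of index $a\geq 4$ and volume at least $2a$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro_section}

This note gives a new proof of a classification theorem of Fujita \cite{F}. By a \emph{log del Pezzo surface} we mean a normal projective surface $S$ with log-terminal singularities and ample $-K_S$. Its \emph{volume} is $(K_S^2)$, and its \emph{index} is the least integer $a>0$ for which $aK_S$ is Cartier.

Two lines of work lead to the theorem. One is classification in small index, for which see \cite{HW} (index one), \cite{AN,N} (index two) and \cite{FY} (index three). The other is the search for upper bounds on the volume \cite{AM,L,J}. Jiang's optimal bound \cite{J} gives $(K_S^2)\leq 2a+4+2/a$ in index $a\geq 2$. Fujita found all the surfaces whose volume comes within $4+2/a$ of this bound when $a\geq 4$.

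We state his result in terms of the minimal resolution. For a $\pr^1$-fibration with a section $\sigma$, the symbol $[c_1,\dots,c_s]$ stands for a singular fiber which is a chain of curves of self-intersections $-c_1,\dots,-c_s$. The component meeting $\sigma$ is underlined. In $[\ul1,2,\dots,2,1]$ the number of $2$'s may be zero.

\begin{thm}[{\cite[Theorem 1.1]{F}}]\label{mainthm}
Let $a\geq 4$, let $S$ be a log del Pezzo surface of index $a$, and let $M$ be its minimal resolution. Then $(K_S^2)\geq 2a$ if and only if $M$ has a $\pr^1$-fibration over $\pr^1$ with a section $\sigma$ of one of the following types. In the last three types there is exactly one singular fiber.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|c|c|c|c}
type & $-(\sigma^2)$ & $\rho(M)$ & singular fibers & $(K_S^2)$\\ \hline
$\ty{O}_a$ & $2a$ & $2$ & none & $2a+4+2/a$\\
$\ty{I}_a$ & $2a$ & $3$ & $[\ul1,1]$ & $2a+3+2/a$\\
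$\ty{II}_a$ & $2a$ & $4$ & all $[\ul1,2,\dots,2,1]$ & $2a+2+2/a$\\
$\ty{III}_a$ & $2a$ & $5$ & all $[\ul1,2,\dots,2,1]$ & $2a+1+2/a$\\
$\ty{IV}_a$ & $2a$ & $6$ & all $[\ul1,2,\dots,2,1]$ & $2a+2/a$\\
$\ty{A}_5$ $(a=5)$ & $8$ & $4$ & $[1,\ul2,1]$ or $[\ul2,1,2]$ & $54/5$\\
$\ty{B}_4$ $(a=4)$ & $6$ & $5$ & $[1,\ul2,2,1]$ & $8$\\
$\ty{C}_4$ $(a=4)$ & $6$ & $6$ & $[\ul2,2,1,4,1]$ & $8$
\end{tabular}
\end{center}
Moreover, every surface $M$ in the table is the minimal resolution of a unique log del Pezzo surface, which has index $a$ and the indicated volume.
\end{thm}

In \cite{F} the types are described by \emph{$a$-fundamental multiplets}. Section \ref{ex_section2} shows that the two descriptions agree. The table gives at once the case $a\geq 4$ of \cite[Corollary 1.2]{F}.

\begin{corollary}
A log del Pezzo surface of index $a\geq 4$ has volume greater than $2(a+1)$ exactly when it is of type $\ty{O}_a$, $\ty{I}_a$ or $\ty{II}_a$.
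\end{corollary}

Fujita's proof follows the method of \cite{N,FY}. It runs successive minimal model programs for adjoint divisors on $M$, records each as the elimination of a zero-dimensional subscheme, and analyzes the resulting tower case by case with the help of several local lemmas. We need no tower. We take one morphism $M\to\F_n$ with $n$ maximal, and describe $-aK_S$ by its degree $d$ on a fiber and its multiplicities $m_i$ at the centers of the blow-ups. Computing the volume in two ways gives
\[
\sum m_i(a-m_i)=dk
\]
for an integer $k\geq 0$. The volume hypothesis forces $d=a+1$, and then every term on the left is nonnegative. The case $k=0$ gives the five infinite series. For $k>0$ the equation has five admissible solutions, three of which are $\ty{A}_5$, $\ty{B}_4$ and $\ty{C}_4$.

Several ingredients come from earlier work. The divisors $E$ and $L$ of Section \ref{dP_section} are those of \cite{N,FY,F}, and the identity above has a counterpart for multiplets in \cite[Proposition 3.10]{F}. Bounding the volume on a Hirzebruch model is the method of \cite{AM,J}, and moving the centers off the minimal section is used in \cite{J}. Lemma \ref{multlem} (1) is the classical proximity inequality. Apart from the basic theory of surfaces, the proof relies only on the rationality of log del Pezzo surfaces and on Artin's contraction theorem.

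\begin{nott}
The ground field is algebraically closed, of any characteristic. Curves are reduced and irreducible, and a \emph{$(-s)$-curve} is a nonsingular rational curve of self-intersection $-s$. We write $C\leq D$ if the curve $C$ is a component of the effective divisor $D$, and $C^M$ for the strict transform of $C$ on $M$. On the Hirzebruch surface $\F_n$, the letter $\sigma$ denotes a section with $(\sigma^2)=-n$ and $l$ denotes a fiber. Thus $-K_{\F_n}\sim 2\sigma+(n+2)l$. For discrepancies we follow \cite[\S 2.3]{KM}.
\end{nott}

\section{Blow-ups and contractions}\label{blow_section}

Let $\pi\colon M\to\F_n$ be a birational morphism from a nonsingular projective surface. Factor it as
\[
M=X_r\to\dots\to X_1\to X_0=\F_n,
\]
where $X_i\to X_{i-1}$ is the blow-up of a point $P_i$, called a \emph{center}. Let $\Gamma_i$ and $\Gamma_i^*$ be the strict and the total transform on $M$ of the $i$-th exceptional curve. We write $P_j\in l$ (resp.\ $P_j\in\Gamma_i$) if $P_j$ lies on the strict transform in $X_{j-1}$ of the fiber $l$ (resp.\ of the $i$-th exceptional curve, $i<j$). Then $K_M\sim\pi^*K_{\F_n}+\sum\Gamma_i^*$, $(\Gamma_i^*\cdot\Gamma_j^*)=-\delta_{ij}$, and
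\begin{equation}\label{strict}
l^M=\pi^*l-\sum_{P_j\in l}\Gamma_j^*,\qquad
\Gamma_i=\Gamma_i^*-\sum_{P_j\in\Gamma_i}\Gamma_j^*.
\end{equation}
The centers may be reordered in any way that keeps each one after those to which it is infinitely near.

\begin{lemma}\label{maxlem}
Let $M\not\simeq\pr^2$ be a nonsingular projective rational surface on which the self-intersections of curves are bounded below. Then there is a birational morphism $\pi\colon M\to\F_n$ which is an isomorphism over a neighborhood of $\sigma$.
\end{lemma}

\begin{proof}
Birational morphisms $M\to\F_n$ exist, and $n$ is bounded because $((\sigma^M)^2)\leq-n$. Choose one with $n$ maximal. If it is not an isomorphism over some $P\in\sigma$, then it factors through the blow-up of $P$. Contracting the strict transform of the fiber through $P$ gives a birational morphism $M\to\F_{n+1}$, a contradiction.
\end{proof}

For such $\pi$ we write $\sigma$ for $\sigma^M$ as well. We also use the following special case of Artin's theorem.

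\begin{thm}[{\cite[Theorem 2.3 and Corollary 2.6]{A}}]\label{artin}
On a nonsingular projective surface $M$, let $Z$ be a disjoint union of simple normal crossing chains of nonsingular rational curves of self-intersection at most $-2$. Then there is a birational morphism $\alpha\colon M\to S$ onto a normal projective surface whose exceptional locus is $Z$. A divisor of degree zero on every component of $Z$ is linearly equivalent to the pull-back of a Cartier divisor on $S$.
\end{thm}

\section{Log del Pezzo surfaces}\label{dP_section}

Throughout this section $S$ is a log del Pezzo surface of index $a\geq 2$ and volume $v$, and $\alpha\colon M\to S$ is its minimal resolution.

\subsection{The minimal resolution}

The surface $M$ is rational \cite[Proposition 3.6]{N}. Put $L:=\alpha^*(-aK_S)$ and define the $\alpha$-exceptional integral divisor $E$ by
\[
L\sim-aK_M-E.
\]
The coefficients of $E$ are nonnegative since $\alpha$ is minimal, and at most $a-1$ since $S$ is log-terminal. The divisor $L$ is nef, and it has degree zero exactly on the $\alpha$-exceptional curves. In particular $(L\cdot E)=0$, so that
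\[
(L^2)=a^2v,\qquad(-K_M\cdot L)=av.
\]

\begin{lemma}\label{neglem}
Let $C\subset M$ be a curve with $(C^2)=-s<0$. Then $C$ is a $(-s)$-curve and $s\leq 2a$. Moreover, $(L\cdot C)=0$ if and only if $s\geq 2$.
\end{lemma}

\begin{proof}
Adjunction gives
\[
a(2p_a(C)-2+s)=-(L\cdot C)-(E\cdot C)\leq(a-1)s.
\]
Hence $p_a(C)=0$ and $s\leq 2a$. If $(L\cdot C)>0$, then $C\not\leq E$, so $(K_M\cdot C)<0$ and $s=1$. If $(L\cdot C)=0$, then $s\geq 2$ because $\alpha$ is minimal.
\end{proof}

Thus $\alpha$ contracts exactly the curves of self-intersection at most $-2$, and $M$ determines $S$.

\subsection{Multiplicities}\label{mult_section}

Since $a\geq 2$, we have $M\not\simeq\pr^2$. Fix $\pi\colon M\to\F_n$ as in Lemma \ref{maxlem}; then $n\leq 2a$. Put
\[
d:=(L\cdot\pi^*l),\qquad m_i:=(L\cdot\Gamma_i^*),\qquad k:=2a-n(d-a),
\]
so that $L\sim\pi^*\pi_*L-\sum m_i\Gamma_i^*$.

\begin{lemma}\label{multlem}
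\begin{enumerate}
\item For every fiber $l$ we have $\sum_{P_j\in l}m_j\leq d$, with equality if $l\leq\pi_*E$. For every $i$ we have $\sum_{P_j\in\Gamma_i}m_j\leq m_i$, with equality if $\Gamma_i\leq E$.
\item $1\leq m_i\leq d-1$ for every $i$.
\item $\coeff_{\Gamma_i}E=m_i-a+\mu_i$, where $\mu_i$ is the multiplicity at $P_i$ of the push-forward of $E$ to $X_{i-1}$.
\item If $n\geq 2$, then $\pi_*E\sim(2a-d)\sigma+kl$, $k\geq 0$, and
\begin{gather}
a^2v=nd^2-\sum m_i^2,\label{quad}\\
av=(n+2)d-\sum m_i,\label{lin}\\
\sum m_i(a-m_i)=dk.\label{key}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Intersect \eqref{strict} with $L$.

(2) The effective divisor $\Gamma_i^*$ contains a $(-1)$-curve, so $m_i\geq 1$ by Lemma \ref{neglem}. By (1), it suffices to prove the upper bound when $P_i$ is a point of $\F_n$ itself. Let $l$ be the fiber through it. If $l$ contains another center $P_j$, then $m_i\leq d-m_j<d$. Otherwise $l^M$ is a $(-1)$-curve, and $d-m_i=(L\cdot l^M)>0$.

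(3) Push $L\sim-aK_M-E$ forward to $X_i$ and intersect with the $i$-th exceptional curve. This gives $m_i=a-(\mu_i-\coeff_{\Gamma_i}E)$.

(4) By Lemma \ref{neglem} we have $(L\cdot\sigma)=0$, so $\pi_*L\sim d(\sigma+nl)$. This determines the class of $\pi_*E$, and $k\geq 0$ because $\pi_*E$ is effective. Computing $(L^2)$ and $(-K_M\cdot L)$ gives \eqref{quad} and \eqref{lin}. Eliminating $v$ gives \eqref{key}.
\end{proof}

\section{Examples}\label{ex_section}

\subsection{The eight types}\label{ex_section1}

Let $M$ be a surface in the table of Theorem \ref{mainthm}. Contracting the fiber components that miss $\sigma$ gives a morphism $\pi\colon M\to\F_n$, $n=-(\sigma^2)$, with no center on $\sigma$. We list its centers; conversely, any such centers produce the fibers in the table. In each case we also define integers $m_i$ and a divisor $E$.

\begin{example}\label{exseries}
For $\ty{O}_a,\ty{I}_a,\dots,\ty{IV}_a$ we have $n=2a$ and $r=0,1,\dots,4$ respectively. No fiber $l$ and no $\Gamma_i$ contains two centers. Put $m_i=a$ for all $i$ and $E=(a-1)\sigma$.
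\end{example}

\begin{example}\label{exspor}
For the remaining types $n=2a-2$, and $P_1,P_2$ are the only centers on a fiber $l$.
\begin{description}
\item[$\ty{A}_5$] Here $r=2$, and $P_2$ may be infinitely near to $P_1$. Put $(m_i)=(3,3)$ and $E=4\sigma+2l^M$.
\item[$\ty{B}_4$] Here $r=3$, $P_2\notin\Gamma_1$ and $P_3\in\Gamma_1$. The chain is $\Gamma_2,l^M,\Gamma_1,\Gamma_3$. Put $(m_i)=(3,2,3)$ and $E=3\sigma+2l^M+\Gamma_1$.
\item[$\ty{C}_4$] Here $r=4$, $P_2,P_3,P_4\in\Gamma_1$, $P_3\notin\Gamma_2$ and $P_4\in\Gamma_2$. The chain is $l^M,\Gamma_2,\Gamma_4,\Gamma_1,\Gamma_3$. Put $(m_i)=(4,1,2,1)$ and $E=3\sigma+2l^M+2\Gamma_1+\Gamma_2$.
\end{description}
\end{example}

\begin{proposition}\label{existprop}
Each of these surfaces $M$ is the minimal resolution of a log del Pezzo surface of index $a$, whose volume is as in Theorem \ref{mainthm}.
\end{proposition}

\begin{proof}
Put $L:=(a+1)\pi^*(\sigma+nl)-\sum m_i\Gamma_i^*$. Let $Z$ be the union of $\sigma$ and the fiber components of self-intersection at most $-2$. It is a disjoint union of chains and contains the support of $E$. From \eqref{strict} one reads off that $L\sim-aK_M-E$, that $L$ has degree zero on the components of $Z$, and that $L$ has positive degree on all other fiber components.

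Each $\pi^*l-\Gamma_i^*$ is linearly equivalent to an effective divisor supported in a fiber, and $\sum m_i\leq 4a<n(a+1)$. Therefore
\[
L\sim(a+1)\sigma+\pi^*l+G
\]
with $G$ effective and supported in fibers. It follows that $(L\cdot C)>0$ for every curve $C\not\subset Z$, and that $(L^2)\geq(L\cdot\pi^*l)>0$.

Theorem \ref{artin} gives a contraction $\alpha\colon M\to S$ of $Z$ and a Cartier divisor $H$ with $L\sim\alpha^*H$. By the Nakai--Moishezon criterion $H$ is ample, and $H\sim\alpha_*L\sim-aK_S$. Hence $K_M+E/a=\alpha^*K_S$. Since $Z$ is simple normal crossing and the coefficients of $E/a$ are less than one, $S$ is a log del Pezzo surface. The resolution $\alpha$ contracts no $(-1)$-curve, so it is minimal. The index is $a$ because $aK_S$ is Cartier and $\sigma$ has discrepancy $-(a-1)/a$. Finally,
\[
a(K_S^2)=(-K_M\cdot L)=(n+2)(a+1)-\sum m_i,
\]
which gives the volumes in the table.
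\end{proof}

\subsection{Comparison with Fujita's description}\label{ex_section2}

This subsection only translates between two ways of writing the list, and is not used in Section \ref{proof_section}.

In \cite[\S 4.1]{F} the minimal resolution is obtained from a Hirzebruch surface $M_b$, $b=\lfloor(a+1)/2\rfloor$, by \emph{eliminating} curvilinear zero-dimensional subschemes $\Delta_b,\dots,\Delta_1$ in turn. To eliminate a subscheme of length $m$ supported at a point is to blow up $m$ times along a nonsingular curve germ containing it. The nonempty subschemes are the following.
\begin{itemize}
\item $\ty{O}_a,\dots,\ty{IV}_a$: $M_b=\F_{2a-r}$, and $\Delta_1\subset\sigma$ has length $r$.
\item $\ty{A}_5$: $M_b=\F_8$, and $\Delta_3\subset l\setminus\sigma$ has length two.
\item $\ty{B}_4$: $M_b=\F_4$, and $\Delta_2$ is supported at one point, has length three, and meets $\sigma$ in length two.
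\item $\ty{C}_4$: $M_b=\F_5$, $\Delta_2$ is a point of $l\setminus\sigma$, and $\Delta_1\subset l$ has length three and is supported at $l\cap\sigma$.
\end{itemize}
These blow-ups produce the sections and fibers in our table. Conversely, every $M$ in the table arises in this way. For $\ty{O}_a,\dots,\ty{IV}_a$, keep contracting the component of a singular fiber that meets $\sigma$ until no singular fiber is left. For $\ty{A}_5$, use $\pi$. For $\ty{B}_4$, contract $\Gamma_2,l^M,\Gamma_1$ in this order. For $\ty{C}_4$, contract $\Gamma_4,\Gamma_2,l^M,\Gamma_3$ in this order. So the two lists coincide type by type.

\begin{remark}
Proposition \ref{existprop} also shows that these data are $a$-fundamental multiplets of length $b$ in the sense of \cite[Definition 3.8]{F}. Let $M=M_0\to\dots\to M_b$ be the eliminations, and let $L_i$ be the push-forward of $L$ to $M_i$, which is nef. The subschemes are numbered so that $iK_{M_{i-1}}+L_{i-1}$ is the pull-back of $iK_{M_i}+L_i$. The push-forward of $E$ to $M_b$ is the divisor prescribed in \cite{F}, namely $(a-1)\sigma+fl$ with $f=2$ for $\ty{A}_5$, $\ty{C}_4$ and $f=0$ otherwise. We have $(K_M+L\cdot L)=a(a-1)(K_S^2)>0$, and $M_b$ has no $(-1)$-curve. It remains to see that every $iK_{M_i}+L_i$ is nef and that $(b+1)K_{M_b}+L_b$ is not. On $M_b=\F_{n'}$, the divisor
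\[
bK_{M_b}+L_b\sim(a+1-2b)\sigma+((a-b)(n'+2)-f)l
\]
is nef and has degree at most one on $l$. This proves the second assertion, and the first follows by descending induction on $i$ from the nefness of $L_i$.
\end{remark}

\section{Proof of Theorem \ref{mainthm}}\label{proof_section}

All the volumes in the table are at least $2a$, and $M$ determines $S$. So Proposition \ref{existprop} proves the ``if'' part and the last assertion. For the ``only if'' part, let $S$ have index $a\geq 4$ and volume $v\geq 2a$. We use the notation of Section \ref{dP_section}.

\subsection{The values of $n$ and $d$}

We first show that $n\geq 3$. Otherwise $-K_{\F_n}$ is nef, and
\[
8a\leq av=(-K_{\F_n}\cdot-aK_{\F_n}-\pi_*E)-\sum m_i\leq 8a-r.
\]
Then $r=0$, so $S$ is $\F_0$, $\F_1$ or the quadric cone. All of these have index one, a contradiction. Hence $3\leq n\leq 2a$, and Lemma \ref{multlem} (4) applies.

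Next we show that $d=a+1$. By \eqref{quad},
\begin{equation}\label{ndbound}
2a^3\leq a^2v=nd^2-\sum m_i^2.
\end{equation}
If $d\leq a$, this forces $d=a$, $n=2a$, $r=0$ and $v=2a$, whereas \eqref{lin} gives $v=2a+2$. Therefore $t:=d-a\geq 1$. Since $k\geq 0$, we have $nt\leq 2a$. Substituting $n\leq 2a/t$ in \eqref{ndbound} gives
\[
t\leq(1+t/a)^2\leq(1+2/n)^2\leq 25/9<3.
\]
Suppose that $t=2$. Then $2\leq(1+2/a)^2$, so $a=4$, $d=6$ and $n\leq 4$. Now \eqref{ndbound} gives $n=4$, so $k=0$, and \eqref{lin} gives $\sum m_i\leq 4$. By \eqref{key}, every $m_i$ equals $4$. Thus $M$ is $\F_4$ or its blow-up at one point outside $\sigma$, and $\alpha$ contracts only $\sigma$. Since $(2K_M+\sigma\cdot\sigma)=0$, Theorem \ref{artin} shows that $2K_S$ is Cartier. This contradicts $a=4$.

We have proved that $d=a+1$, and so $n=2a-k$. By Lemma \ref{multlem} (2), \eqref{key} and \eqref{lin},
\begin{gather}
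1\leq m_i\leq a,\qquad\sum m_i(a-m_i)=k(a+1),\label{key2}\\
k(a+1)+\sum m_i\leq 4a+2.\label{budget}
\end{gather}

\subsection{The case $k=0$}

By \eqref{key2}, every $m_i$ equals $a$. Then $r\leq 4$ by \eqref{budget}. Since $2a>d$, Lemma \ref{multlem} (1) shows that no fiber $l$ and no $\Gamma_i$ contains two centers. Thus $M$ is one of the surfaces in Example \ref{exseries}.

\subsection{The case $k>0$}

By \eqref{budget} we have $k\leq 3$, so $k<n$. Recall that $\pi_*E\sim(a-1)\sigma+kl$. A curve on $\F_n$ which is neither $\sigma$ nor a fiber has class $x\sigma+yl$ with $y\geq n$, so it is not a component of $\pi_*E$. Hence $\pi_*E$ is the sum of $(a-1)\sigma$ and $k$ fibers, counted with multiplicity.

Let $u$ be the number of distinct ones, so $1\leq u\leq k$. By Lemma \ref{multlem} (1), each of them contributes $a+1$ to $\sum m_i$, so $k+u\leq 3$ by \eqref{budget}. Therefore $u=1$, $k\leq 2$, and $\pi_*E=(a-1)\sigma+kl$ for a single fiber $l$.

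Let $s$ be the number of centers on $l$. Since $l^M\leq E$, the curve $l^M$ is a $(-s)$-curve with $s\geq 2$, and
\[
a(2-s)=(-aK_M\cdot l^M)=(E\cdot l^M)\geq(a-1)-ks.
\]
That is, $s(a-k)\leq a+1$. As $a\geq 4$, we conclude that
\[
k=s=2,\qquad a\in\{4,5\},\qquad n=2a-2.
\]

By Lemma \ref{multlem} (1), the $m_i$ do not increase on passing to an infinitely near center. So we may number the centers in such a way that $P_1,P_2\in l$, $m_1\geq m_2$ and $m_3\geq\dots\geq m_r$. Then $m_1+m_2=a+1$, and \eqref{budget} gives $\sum_{i\geq 3}m_i\leq a-1$. For $i\geq 3$, the term $m_i(a-m_i)$ is $4$ or $6$ when $a=5$, and $3$ or $4$ when $a=4$. The solutions of \eqref{key2} are thus as follows.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|c|l}
$a$ & $(m_1,m_2)$ & $\sum_{i\geq 3}m_i(a-m_i)$ & $(m_1,\dots,m_r)$\\ \hline
$5$ & $(3,3)$ & $0$ & $(3,3)$\\
$5$ & $(4,2)$ & $2$ & none\\
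$5$ & $(5,1)$ & $8$ & $(5,1,1,1)$\\
$4$ & $(3,2)$ & $3$ & $(3,2,3)$, $(3,2,1)$\\
$4$ & $(4,1)$ & $7$ & $(4,1,2,1)$
\end{tabular}
\end{center}

The solution $(3,3)$ is type $\ty{A}_5$. For the other four, Lemma \ref{multlem} (3) gives $\coeff_{\Gamma_1}E=m_1-a+2>0$. Hence, by Lemma \ref{multlem} (1),
\[
m_1=\sum_{P_j\in\Gamma_1}m_j.
\]
This excludes $(5,1,1,1)$. For $(3,2,3)$ it says that $P_3\in\Gamma_1$ and $P_2\notin\Gamma_1$, which is type $\ty{B}_4$.

For $(3,2,1)$ and $(4,1,2,1)$ it says that all of $P_2,\dots,P_r$ lie on $\Gamma_1$. In particular $P_2$ lies on both $l$ and $\Gamma_1$, so
\[
\coeff_{\Gamma_2}E=m_2-4+2+(m_1-2)=1,
\]
and therefore $m_2=\sum_{P_j\in\Gamma_2}m_j$. This excludes $(3,2,1)$. For $(4,1,2,1)$ it says that $P_4\in\Gamma_2$ and $P_3\notin\Gamma_2$, which is type $\ty{C}_4$. Theorem \ref{mainthm} is proved. \qed

\end{document}
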